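\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\Luk}{\text{\L}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\IFr}{\mathsf{IFr}}
\newcommand{\CFr}{\mathsf{CFr}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\up}{{\uparrow}}
\newcommand{\struc}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Modal logics based on finite residuated lattices]{Finite axiomatizability of modal logics based on finite residuated lattices}
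\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when the minimal modal logic over a finite residuated lattice is finitely axiomatizable, for many-valued, idempotent and crisp frames. This happens exactly when the canonical models satisfy the Truth Lemma. The condition is decidable, and when it holds, axioms of modal depth one suffice. We solve it explicitly for \textsc{Heyting} algebras, BL-chains and MV-algebras. It already fails for some algebras with six elements.
\end{abstract}
\maketitle

\section{Introduction}

A many-valued modal logic keeps the relational semantics of modal logic and replaces the two truth values by an algebra $A$. The usual choice for $A$ is a residuated lattice. This covers the finite \textsc{Heyting} algebras used by \textsc{Fitting} \cite{Fitting} and the \textsc{\L ukasiewicz} chains $\Luk_n=\{0,\frac1n,\ldots,1\}$. The accessibility relation may take arbitrary values in $A$, only idempotent values, or only the values $0$ and $1$; in the last case the frame is called \emph{crisp}. When $A$ is finite, one hopes that the classical theory survives. Two parts of that theory have received particular attention.

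The first is \emph{definability}. \textsc{Teheux} \cite{Teheux} proved \textsc{Goldblatt}~-~\textsc{Thomason} theorems for $\Luk_n$. \textsc{Badia}, \textsc{Caicedo} and \textsc{Noguera} \cite{BCN} then showed that every finite lattice-based algebra that interprets a Boolean algebra defines exactly the classically definable classes of crisp frames.

The second is \emph{axiomatization}. The proofs in \cite{Teheux} rest on a finite axiomatization of the modal logic of $\Luk_n$ and on a Truth Lemma for its canonical models, due for unary modalities to \textsc{Hansoul} and \textsc{Teheux} \cite{HT}. Results of this kind are known when the language is able to name the truth values. \textsc{Fitting} adds a constant for each of them. \textsc{Bou}, \textsc{Esteva}, \textsc{Godo} and \textsc{Rodr\'iguez} \cite{Bou} treat all finite residuated lattices with such constants, assuming a unique coatom in the crisp case; without constants they treat only the chains $\Luk_n$. The results of \cite{Maruyama,KPT} assume that the characteristic function of each truth value is a term. For the standard \textsc{G\"odel} algebra, see \cite{CR}. To our knowledge, the basic question has remained open: is the modal logic of a finite residuated lattice, in its own language, finitely axiomatizable? The non-modal logic always is, by \textsc{Baker}'s theorem \cite{Baker}.

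We answer this question for every finite residuated lattice and for the three kinds of frames. The logic is finitely axiomatizable if and only if its canonical models satisfy the Truth Lemma, if and only if $A$ passes a finite test that we call \emph{stability}. In that case a computable axiom of modal depth one does the essential work. Otherwise no set of axioms of bounded modal depth is complete. The test yields the following classifications.
\begin{itemize}
\item For each kind of frames, the logic of a finite \textsc{Heyting} algebra is finitely axiomatizable only for \textsc{G\"odel} algebras and for the generators of one further variety. So \textsc{Fitting}'s constants can rarely be dispensed with.
\item Over crisp or idempotent frames, the logic of every finite BL-algebra is finitely axiomatizable.
\item Over arbitrary frames, the answer for BL-chains and for MV-algebras is an arithmetical condition. For instance, it is positive for $\Luk_6\times\Luk_{10}$ and negative for $\Luk_6\times\Luk_{15}$.
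\end{itemize}

The reason for failure is simple to describe. A world that uses only a subalgebra $C$ of $A$ cannot tell how $C$ lies in $A$. A long path of such worlds can join two ends that require different embeddings of $C$, and no formula of small depth sees both ends. The main work is to prove that this is the only obstruction.

Section \ref{sec:stab} sets up the semantics and defines stability. Section \ref{sec:can} proves the Truth Lemma for stable algebras. The main results, Theorems \ref{thm:main} and \ref{thm:rules}, are in Section \ref{sec:main}, and the classifications are in Section \ref{sec:class}. Section \ref{sec:last} lists some remaining questions. An extension result for representable maps, which is the most technical step, is proved in an Appendix.

Our canonical models generalize those of \cite{HT,Bou,Teheux}. The idea of looking for axioms of depth one comes from coalgebraic logic \cite{Pattinson,KPT}. Long paths are a familiar device in the classical theory, where the intersection of two finitely axiomatizable logics need not be finitely axiomatizable \cite{ZWC}.

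\section{From $A$-valued models to stability}\label{sec:stab}

\subsection{Residuated lattices}
A \emph{residuated lattice} is a bounded lattice with a commutative monoid operation, written $bc$, whose unit is $1$, and with an operation $\to$ such that $ab\le c$ if and only if $a\le b\to c$. We allow finitely many additional constants in the signature. We fix a finite nontrivial residuated lattice $A$ with $N$ elements, and denote by $\V$ the variety it generates. This variety is locally finite and congruence distributive. We write $F_k$ for its free algebra on $p_1,\ldots,p_k$, and we abbreviate `subdirectly irreducible' to SI.

The following facts are standard \cite{GJKO}. Let $B\in\V$ be finite. The idempotents of $B$ form a distributive lattice $I(B)$, whose meet is the product and whose join is $\vee$. We denote by $J(B)$ the set of its join-irreducible elements. Every congruence of $B$ has the form
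\[
b\equiv c \iff eb=ec \iff e\to b=e\to c
\]
for a unique $e\in I(B)$. We denote the quotient map by $\pi_e\colon B\to B/e$. The idempotents of $B/e$ correspond to the idempotents of $B$ below $e$. The algebra $B/e$ is SI if and only if $e\in J(B)$. In particular $B$ is SI if and only if $1\in J(B)$, and so subalgebras of finite SI algebras are SI.

\begin{lem}[\textsc{J\'onsson} \cite{Jonsson}]\label{lem:J}
The SI members of $\V$ are homomorphic images of subalgebras of $A$. If $B$ is a subalgebra of a finite product $\prod_i B_i$ of finite members of $\V$, then every homomorphism from $B$ to an SI member of $\V$ factors through one of the projections $B\to\pr_i(B)$.
\end{lem}

We denote by $\QQ$ a set of representatives, up to isomorphism, of those SI members of $\V$ that do not embed properly in another SI member. The set $\QQ$ is finite, and every SI member of $\V$ embeds in a member of $\QQ$.

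\subsection{Models and logics}
Formulas are built from an infinite set $\Prop=\{p_1,p_2,\ldots\}$ with the operations of $A$ and a unary connective $\square$. The \emph{depth} of a formula is the maximal number of nested occurrences of $\square$. We identify the elements of $F_k$ with formulas of depth $0$ that represent them.

We fix a kind of frames $K\in\{\Fr,\IFr,\CFr\}$. For a finite $B\in\V$, the set $K(B)$ of \emph{weights} is $B$, $I(B)$ or $\{0,1\}$, respectively. It is closed under products and joins. Homomorphisms preserve weights, and weights lift along surjective homomorphisms.

\begin{defn}[\cite{Fitting,Bou}]
A \emph{model over $B$} is a triple $\struc{W,R,\Val}$ with $R\colon W\times W\to K(B)$ and $\Val\colon W\times\Prop\to B$. The map $\Val$ is extended to all formulas by the operations of $B$ and the clause
\[
\Val(u,\square\phi)=\bigwedge_{v\in W}\big(R(u,v)\to\Val(v,\phi)\big).
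\]
A formula is \emph{true} in the model if its value is $1$ at every world. We denote by $\Lambda_K(B)$ the set of formulas that are true in all models over $B$, and we put $\Lambda=\Lambda_K(A)$.
\end{defn}

When we describe a model, the values of $R$ that we do not mention are $0$.

\begin{lem}\label{lem:Q}
We have $\Lambda=\bigcap_{Q\in\QQ}\Lambda_K(Q)$.
\end{lem}
\begin{proof}
Infima in a finite algebra are finite meets. Hence a homomorphism $h\colon B\to B'$ turns a model over $B$ into a model over $B'$ in which $\phi$ has the value $h(\Val(u,\phi))$ at $u$. If $h$ is onto, every model over $B'$ arises in this way. It follows that $\Lambda_K(B)\subseteq\Lambda_K(B')$ when $B'$ is a subalgebra or a quotient of $B$, and that $\Lambda=\bigcap_{e\in J(A)}\Lambda_K(A/e)$. Now use Lemma \ref{lem:J} and the fact that each $A/e$ with $e\in J(A)$ embeds in a member of $\QQ$.
\end{proof}

The logic \emph{generated} by a set $\Sigma$ of formulas is the closure of $\Sigma$ under substitution, modus ponens and the \emph{monotonicity rule}: from $\phi\to\psi$ infer $\square\phi\to\square\psi$. The set $\Lambda$ is closed under these rules. It is \emph{finitely axiomatizable} if it is generated by a finite set. Other rules are considered in Theorem \ref{thm:rules}.

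A \emph{$\square$-algebra} is a member $M$ of $\V$ equipped with an operation $\square$ that preserves $\wedge$ and $1$. A formula \emph{holds} in $M$ if every valuation in $M$ sends it to $1$. The formulas that hold in $M$ are closed under the three rules. If $\Lambda$ holds in $M$, we call $M$ a \emph{$\Lambda$-algebra}. The words `homomorphism' and `subalgebra' always refer to the signature of $A$, without $\square$.

\begin{lem}\label{lem:factor}
Let $\Phi$ be the set of formulas in $p_1,\ldots,p_k$ of depth at most $d$. Let $M$ be a $\square$-algebra in which $\Lambda\cap\Phi$ holds, let $\beta$ be a valuation in $M$, and let $h$ be a homomorphism from $M$ to an SI algebra $D\in\V$. Then there are a model over some $Q'\in\QQ$, a world $u$ and a homomorphism $j$ from the subalgebra $C=\Val(u,\Phi)$ of $Q'$ to $D$ such that $j(\Val(u,\phi))=h(\beta(\phi))$ for all $\phi\in\Phi$.
\end{lem}
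\begin{proof}
Identify $\phi,\psi\in\Phi$ when $\phi\leftrightarrow\psi\in\Lambda$. The quotient belongs to $\V$, and it is finite by local finiteness and induction on $d$. The map $h\circ\beta$ is well defined on it. By Lemma \ref{lem:Q}, finitely many maps $\Val(u,-)$ embed it in a product of members of $\QQ$. Apply Lemma \ref{lem:J}.
\end{proof}

We now describe the candidate axioms. By \textsc{Baker}'s theorem \cite{Baker}, a finite algebra of finite signature in a congruence distributive variety has a finite equational basis. Hence a finite set $\Sigma^0$ of formulas of depth $0$ yields all the tautologies of $A$ by substitution and modus ponens. For $k\ge1$, there are finitely many formulas of depth $0$ in the variables $p_1,\ldots,p_k$ and $q_t$ ($t\in F_k$), up to equivalence in $\V$. Replace $q_t$ by $\square t$ in each of them, and let $\omega_k$ be the conjunction of the resulting formulas that belong to $\Lambda$. Put
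\[
\Sigma_k=\Sigma^0\cup\{\square1,\ (\square p_1\wedge\square p_2)\to\square(p_1\wedge p_2),\ \omega_k\}\subseteq\Lambda .
\]
If $\omega_k$ holds in a $\square$-algebra, then so does every formula of $\Lambda$ in $p_1,\ldots,p_k$ of depth at most one. The formula $\omega_k$ is computable from $A$ and $k$. Indeed, the value of such a formula at $u$ depends only on the values of $p_1,\ldots,p_k$ at $u$ and, for each $\bfa\in A^k$, on the join of the $R(u,v)$ over the worlds $v$ where these variables have the values $\bfa$.

\subsection{Representable maps}
Let $Q\in\QQ$ and $e\in I(Q)$. For a map $x$ with values in $Q/e$, we denote by $\hat x$ the map with values in $Q$ defined by $\hat x(b)=e\to a$, where $a$ is any element of the class $x(b)$. Thus $\pi_e\circ\hat x=x$, and $\hat x=x$ if $e=1$.

\begin{defn}
A \emph{$Q$-point} of an algebra $B\in\V$ is a homomorphism $x\colon B\to Q/e_x$, where $e_x\in J(Q)\cap K(Q)$. A map $f\colon B\to Q$ is \emph{representable} if it is the pointwise meet of a (possibly empty) family of maps $r\to\hat x$, where $r\in K(Q)$ and $x$ is a $Q$-point of $B$. We denote by $\Rep(B,Q)$ the set of these maps.
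\end{defn}

Every homomorphism $B\to Q$ is a $Q$-point. For crisp frames there are no other points, and the representable maps are just the meets of homomorphisms. In all cases, representable maps preserve $\wedge$ and $1$. They are closed under meets, under $f\mapsto(r\to f)$ for $r\in K(Q)$, and under precomposition with homomorphisms.

\begin{lem}\label{lem:free}
Let $Q\in\QQ$.
\begin{enumerate}
\item\label{it:free1} Every $f\in\Rep(F_k,Q)$ has the form $\bigwedge_{y\in\Hom(F_k,Q)}(r_y\to y)$ with $r_y\in K(Q)$.
\item\label{it:free2} For every world $u$ of a model over $Q$ and every $\ell\geq1$, the map $t\mapsto\Val(u,\square^\ell t)$ belongs to $\Rep(F_k,Q)$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{it:free1}) A point $x$ of $F_k$ lifts to a homomorphism $y\colon F_k\to Q$, and $r\to\hat x=re_x\to y$. Terms with the same $y$ are merged by taking the join of their weights.

(\ref{it:free2}) This map is the meet of the maps $r\to\Val(v,-)$ over all paths of length $\ell$ from $u$, where $v$ is the end of the path and $r$ is the product of its weights.
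\end{proof}

\begin{lem}\label{lem:rep}
Let $Q,Q'\in\QQ$ and let $B\in\V$ be finite.
\begin{enumerate}
\item\label{it:rep1} If $e\in I(Q)\cap K(Q)$ and $y\colon B\to Q/e$ is a homomorphism, then $\hat y\in\Rep(B,Q)$.
\item\label{it:rep2} If $f\in\Rep(B,Q')$ and $x$ is a $Q$-point of $Q'$, then $\hat x\circ f\in\Rep(B,Q)$.
\item\label{it:rep3} Let $f\in\Rep(B,Q)$ and $\eps\in I(B)$. If $K\ne\CFr$ or $f(\eps)=1$, then the map $f_\eps\colon B/\eps\to Q$ given by $f_\eps(\pi_\eps(b))=f(\eps\to b)$ is representable.
\item\label{it:rep4} If $g\colon B\to B'$ is a surjective homomorphism and $f\circ g\in\Rep(B,Q)$, then $f\in\Rep(B',Q)$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{it:rep1}) This is clear if $e\in\{0,1\}$. Otherwise $K\neq\CFr$, and $\hat y$ is the meet of the maps $d\to\hat y$ with $d\in J(Q)$ and $d\le e$. Each of these is $\hat z$ for the point $z\colon B\to Q/e\to Q/d$.

(\ref{it:rep2}) As $\hat x$ preserves meets, we may assume that $f=r\to\hat y$. Lift $x(r)$ to a weight $r'$, and $x(e_y)$ to an idempotent weight $d\le e_x$. Then $x$ induces a homomorphism $x'\colon Q'/e_y\to Q/d$, and $\hat x\circ f=r'\to\widehat{x'\circ y}$. Apply (\ref{it:rep1}).

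(\ref{it:rep3}) We may assume that $f=r\to\hat x$ with $r\neq0$. Lift $x(\eps)$ to an idempotent $d\le e_x$. It is a weight, because in the crisp case $f=x$ and $d=f(\eps)=1$. The point $x$ induces a homomorphism $y\colon B/\eps\to Q/d$, and $f_\eps=r\to\hat y$. Apply (\ref{it:rep1}).

(\ref{it:rep4}) We may assume that $g=\pi_\eps$. Then $(f\circ g)(\eps)=(f\circ g)(1)=1$ and $(f\circ g)_\eps=f$.
\end{proof}

The central notion of the paper asks that representability does not depend on how the range of a map is placed among the truth values.

\begin{defn}\label{def:stable}
We say that $A$ is \emph{stable at} a finite algebra $B\in\V$ if
\[
\hat x\circ f\in\Rep(B,Q)
\]
whenever $Q,Q'\in\QQ$, $f\in\Rep(B,Q')$, $C$ is a subalgebra of $Q'$ that contains $f(B)$, and $x$ is a $Q$-point of $C$. We say that $A$ is \emph{$k$-stable} if it is stable at $F_k$, and \emph{stable} if it is $k$-stable for every $k$.
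\end{defn}

These notions depend on $K$. By Lemma \ref{lem:rep} (\ref{it:rep4}), a $k$-stable algebra is stable at every $k$-generated member of $\V$. For given $A$ and $k$, being $k$-stable is decidable, since all the sets involved are finite and computable.

\begin{lem}\label{lem:test}
The algebra $A$ is stable in each of the following cases.
\begin{enumerate}
\item\label{it:test1} For all $Q,Q'\in\QQ$, every $Q$-point of a subalgebra of $Q'$ extends to $Q'$.
\item\label{it:test2} $K\neq\CFr$ and $A$ is stable at every SI member of $\V$.
\end{enumerate}
\end{lem}
\begin{proof}
The first case follows from Lemma \ref{lem:rep} (\ref{it:rep2}). For the second, note that $b=\bigwedge_{\eps\in J(B)}(\eps\to b)$ for every $b\in B$. Hence $\hat x\circ f=\bigwedge_{\eps\in J(B)}\hat x\circ f_\eps\circ\pi_\eps$. Each $f_\eps$ is representable, has an SI domain, and takes its values in $f(B)$.
\end{proof}

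\section{Canonical models}\label{sec:can}

Let $\nu$ be the number of SI members of $\V$ up to isomorphism, and put
\[
s_A=N^{\nu N^{N+1}},\qquad m_A=(N!)^N,\qquad k_A=s_A+m_A .
\]
The next result is proved in the Appendix.

\begin{prop}\label{prop:ext}
Assume that $A$ is $k_A$-stable. Let $B\in\V$ be finite, and let $X\subseteq B$ have at most $N+1$ elements. Then $B$ has a subalgebra $S\supseteq X$ with at most $s_A$ elements such that, for every $Q\in\QQ$, each member of $\Rep(S,Q)$ is the restriction of a member of $\Rep(B,Q)$.
\end{prop}

It shows that representability can be tested on subalgebras of bounded size.

\begin{cor}\label{cor:local}
Assume that $A$ is $k_A$-stable. Let $B\in\V$ be finite, let $Q\in\QQ$, and let $f\colon B\to Q$ preserve $\wedge$ and $1$. If the restriction of $f$ to every subalgebra with at most $s_A$ elements is representable, then $f$ is representable.
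\end{cor}
\begin{proof}
For $a\in Q$, let $t_a$ be the least element of $B$ with $f(t_a)\ge a$. Fix $b\in B$, and apply Proposition \ref{prop:ext} to $X=\{b\}\cup\{t_a\mid a\in Q\}$. We get a map $f^b\in\Rep(B,Q)$ that agrees with $f$ on $X$. For every $c\in B$ we have $c\geq t_{f(c)}$, so
\[
f^b(c)\ge f^b(t_{f(c)})=f(t_{f(c)})\ge f(c).
\]
Thus $f^b\ge f$ and $f^b(b)=f(b)$. Hence $f=\bigwedge_{b\in B}f^b$.
\end{proof}

\begin{defn}
Let $\alpha$ be a valuation in a $\square$-algebra $M$, and let $Q\in\QQ$. For $Q$-points $x,y$ of $M$, let $\rho(x,y)$ be the largest $r\in K(Q)$ such that $\hat x\circ\square\le r\to\hat y$. The \emph{canonical model} of $\struc{M,\alpha}$ over $Q$ has the $Q$-points of $M$ as its worlds, with
\[
R(x,y)=\rho(x,y)\,e_y,\qquad \Val(x,p)=\hat x(\alpha(p)).
\]
We say that $M$ \emph{satisfies the Truth Lemma} if, for all $\alpha$ and $Q$, we have
\begin{equation}\label{eq:truth}
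\pi_{e_x}(\Val(x,\phi))=x(\alpha(\phi))
\end{equation}
for every world $x$ and every formula $\phi$.
\end{defn}

\begin{ex}
If $A=\Luk_n$ and $K=\CFr$, the worlds are the homomorphisms $M\to\Luk_n$, and $R(x,y)=1$ means that $x\circ\square\le y$. This is the canonical model of \cite{HT} and \cite[Section 3]{Teheux}, and \eqref{eq:truth} is the Truth Lemma proved there.
\end{ex}

\begin{prop}\label{prop:truth}
If $A$ is $k_A$-stable, then every $\square$-algebra $M$ in which $\omega_{k_A}$ holds satisfies the Truth Lemma.
\end{prop}
\begin{proof}
Put $k=k_A$, let $x$ be a $Q$-point of $M$, and put $f=\hat x\circ\square$. We show that
\begin{equation}\label{eq:box}
f(b)=\bigwedge_y\big(\rho(x,y)\to\hat y(b)\big)\qquad\text{for every } b\in M,
\end{equation}
where $y$ ranges over the $Q$-points of $M$. Then \eqref{eq:truth} follows by induction on $\phi$. Indeed, if it holds for $\phi$, then $e_y\to\Val(y,\phi)=\hat y(\alpha(\phi))$ for every $y$, and so $\Val(x,\square\phi)=\hat x(\alpha(\square\phi))$ by \eqref{eq:box}.

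Let $B$ be a $k$-generated subalgebra of $M$, and choose a valuation $\beta$ with $\beta(F_k)=B$. Apply Lemma \ref{lem:factor} with $d=1$ and $h=x$. We get a world $u$ of a model over some $Q'\in\QQ$ and a $Q$-point $j$ of a subalgebra of $Q'$ such that
\[
f(\beta(t))=\hat\jmath(\Val(u,\square t))\qquad\text{for every } t\in F_k .
\]
By Lemma \ref{lem:free} (\ref{it:free2}) and $k$-stability, this map of $t$ is representable. By Lemma \ref{lem:rep} (\ref{it:rep4}), so is $f|_B$. Since $k\ge s_A$, Corollary \ref{cor:local} now shows that $f|_B$ is representable for every finite subalgebra $B$ of $M$.

Fix $b\in M$. For a finite subalgebra $B\ni b$, let $Y_B$ be the set of all $N$-tuples of pairs $(r_i,y_i)$, with $r_i\in K(Q)$ and $y_i$ a $Q$-point of $B$, such that
\[
f|_B\le r_i\to\hat y_i\ \text{ for all } i,\qquad f(b)=\bigwedge_{i\le N}\big(r_i\to\hat y_i(b)\big).
\]
This set is finite. It is nonempty: in a representation of $f|_B$, keep one term for each value taken at $b$, and pad with the pair $(0,x|_B)$. The sets $Y_B$ form a directed inverse system under restriction, so their limit is nonempty. As $M$ is the union of its finite subalgebras, an element of the limit gives $Q$-points $y_i$ of $M$ and weights $r_i\le\rho(x,y_i)$ with $f(b)=\bigwedge_i(r_i\to\hat y_i(b))$. This proves $\ge$ in \eqref{eq:box}. The inequality $\le$ holds by the definition of $\rho$.
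\end{proof}

\section{Finite axiomatizability theorems}\label{sec:main}

We can now state the main results.

\begin{thm}\label{thm:main}
Let $A$ be a finite nontrivial residuated lattice, with or without additional constants, and let $K\in\{\Fr,\IFr,\CFr\}$. The following conditions on $\Lambda=\Lambda_K(A)$ are equivalent.
\begin{enumerate}[(i)]
\item\label{it:m1} $\Lambda$ is finitely axiomatizable.
\item\label{it:m2} $\Lambda$ is generated by a set of formulas of bounded depth.
\item\label{it:m3} $\Lambda$ is generated by $\Sigma_{k_A}$.
\item\label{it:m4} Every $\Lambda$-algebra satisfies the Truth Lemma.
\item\label{it:m5} $A$ is stable.
\item\label{it:m6} $A$ is $k_A$-stable.
\end{enumerate}
In particular, it is decidable from the tables of $A$ whether $\Lambda$ is finitely axiomatizable.
\end{thm}

The systems in \cite{Bou} use rules of inference besides axioms, so it is natural to ask whether further rules can help. A \emph{rule} $\Gamma/\phi$ has a finite set $\Gamma$ of premises and is applied through its substitution instances. It is \emph{truth-preserving} if $\phi$ is true in every model over $A$ in which $\Gamma$ is true. Call $A$ \emph{retractive} if it is SI and, for each $e\in J(A)$, some homomorphism $A/e\to A$ is a right inverse of $\pi_e$. Simple algebras and BL-chains are retractive.

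\begin{thm}\label{thm:rules}
Assume that $A$ is retractive.
\begin{enumerate}
\item\label{it:r1} Suppose that $A$ is stable, and let $\Gamma$ be any set of formulas. Then $\phi$ is true in every model over $A$ in which $\Gamma$ is true if and only if $\phi$ follows from $\Gamma$ and the substitution instances of $\Sigma_{k_A}$ by modus ponens and monotonicity.
\item\label{it:r2} If $A$ is not stable, then $\Lambda$ is not the set of theorems of any calculus with finitely many axioms and finitely many truth-preserving rules.
\end{enumerate}
\end{thm}

Both proofs use the following algebras. Suppose that $A$ is not stable. Choose $k$, $Q$, $Q'$, $f\in\Rep(F_k,Q')$, $C$ and $x$ as in Definition \ref{def:stable} with $\hat x\circ f\notin\Rep(F_k,Q)$. For $\ell\ge1$, define $\square$ on $M_\ell=Q\times C^\ell\times F_k$ by
\[
\square(a,c_1,\ldots,c_\ell,t)=(\hat x(c_1),c_2,\ldots,c_\ell,f(t),1).
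\]
We number the coordinates $0,\ldots,\ell+1$. Dropping coordinate $0$ gives an operation $\square$ on $P_\ell=C^\ell\times F_k$. Both $M_\ell$ and $P_\ell$ are $\square$-algebras.

\begin{lem}\label{lem:path}
\begin{enumerate}
\item\label{it:p1} $P_\ell$ is a $\Lambda$-algebra.
\item\label{it:p2} Every formula of $\Lambda$ of depth at most $\ell$ holds in $M_\ell$.
\item\label{it:p3} $M_\ell$ is not a $\Lambda$-algebra.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{it:p1}) Let $\beta$ be a valuation in $P_\ell$, and write $f=\bigwedge_y(r_y\to y)$ as in Lemma \ref{lem:free} (\ref{it:free1}). Consider the model over $Q'$ with worlds $u_1,\ldots,u_\ell$ and $v_y$, for $y\in\Hom(F_k,Q')$, in which $R(u_i,u_{i+1})=1$ and $R(u_\ell,v_y)=r_y$. Define $\Val$ so that
\begin{equation}\label{eq:path}
\Val(u_i,\phi)=\beta(\phi)_i,\qquad\Val(v_y,\phi)=y(\beta(\phi)_{\ell+1})
\end{equation}
for variables $\phi$. By induction, \eqref{eq:path} holds for all $\phi$. So $\beta(\phi)_i=1$ for $\phi\in\Lambda$ and $1\le i\le\ell$. For the last coordinate, each homomorphism $y\colon F_k\to A$ gives a one-world model over $A$, with $R=0$, in which $\phi$ has the value $y(\beta(\phi)_{\ell+1})$. These homomorphisms separate the elements of $F_k$, so $\beta(\phi)_{\ell+1}=1$ too.

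(\ref{it:p2}) Let $\beta$ be a valuation in $M_\ell$. By (\ref{it:p1}), only coordinate $0$ needs attention. Consider the model over $Q$ with worlds $u_0,\ldots,u_\ell$, in which $R(u_0,u_1)=e_x$ and $R(u_i,u_{i+1})=1$ for $i\geq1$. Put $\Val(u_0,p)=\beta(p)_0$ and $\Val(u_i,p)=\hat x(\beta(p)_i)$ for $i\ge1$. By induction,
\[
\pi_{e_x}(\Val(u_i,\psi))=x(\beta(\psi)_i)
\]
if $i\geq1$ and $\psi$ has depth at most $\ell-i$. Hence $\Val(u_0,\square\psi)=\hat x(\beta(\psi)_1)=\beta(\square\psi)_0$ if $\psi$ has depth less than $\ell$. It follows that $\Val(u_0,\phi)=\beta(\phi)_0$ for every $\phi$ of depth at most $\ell$.

(\ref{it:p3}) Suppose that $\Lambda$ holds in $M_\ell$. Choose $\beta$ such that $\beta(p_i)_{\ell+1}=p_i$ for $i\le k$ and the elements $\beta(p_i)_0$, for $i\le k+N$, exhaust $Q$. Then
\[
\beta(\square^{\ell+1}t)_0=\hat x(f(t))\qquad\text{for every } t\in F_k .
\]
Apply Lemma \ref{lem:factor} with $k+N$ variables, depth $\ell+1$, and the projection on coordinate $0$. We get a world $u$ of a model over some $Q''\in\QQ$, and a homomorphism $j$ from a subalgebra $C''$ of $Q''$ onto $Q$, such that $j(\Val(u,\square^{\ell+1}t))=\hat x(f(t))$.

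We claim that $j$ extends to $Q''$. Its kernel is given by some $\eps\in I(C'')$, so $j(c)\mapsto\pi_\eps(c)$ embeds $Q$ in $Q''/\eps$. As $Q$ is SI, the map $\iota\colon j(c)\mapsto\pi_d(c)$ embeds $Q$ in $Q''/d$ for some $d\in J(Q'')$ below $\eps$. Since $Q\in\QQ$, the map $\iota$ is an isomorphism. Then $\iota^{-1}\circ\pi_d$ extends $j$.

Apply this extension to the model. We obtain a model over $Q$ in which $\square^{\ell+1}t$ has the value $\hat x(f(t))$ at $u$, for every $t\in F_k$. By Lemma \ref{lem:free} (\ref{it:free2}), the map $\hat x\circ f$ is representable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (\ref{it:m3}) $\Rightarrow$ (\ref{it:m1}) $\Rightarrow$ (\ref{it:m2}) and (\ref{it:m5}) $\Rightarrow$ (\ref{it:m6}) are trivial, and (\ref{it:m6}) $\Rightarrow$ (\ref{it:m4}) follows from Proposition \ref{prop:truth}.

(\ref{it:m6}) $\Rightarrow$ (\ref{it:m3}). Let $M$ be the \textsc{Lindenbaum} algebra of the logic generated by $\Sigma_{k_A}$, with its natural valuation $\alpha$. It is a $\square$-algebra in which $\omega_{k_A}$ holds. If $\phi$ is not in this logic, then $\alpha(\phi)\ne1$. Hence $x(\alpha(\phi))\neq1$ for some homomorphism $x$ from $M$ to an SI algebra, which we may take to be some $Q\in\QQ$. By Proposition \ref{prop:truth}, the formula $\phi$ is not true in the canonical model over $Q$. So $\phi\notin\Lambda$ by Lemma \ref{lem:Q}.

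(\ref{it:m2}) $\Rightarrow$ (\ref{it:m5}). Suppose that $A$ is not stable, and let $\Sigma\subseteq\Lambda$ consist of formulas of depth at most $\ell$. By Lemma \ref{lem:path}, the logic generated by $\Sigma$ holds in $M_\ell$, while $\Lambda$ does not.

(\ref{it:m4}) $\Rightarrow$ (\ref{it:m5}). Suppose that $A$ is not stable, and consider the $\Lambda$-algebra $P_1=C\times F_k$. Let $\alpha(p_i)=(1,p_i)$ for $i\le k$, and let $z$ be the $Q$-point $(c,t)\mapsto x(c)$. If \eqref{eq:truth} held, we would have $\hat x(f(t))=e_x\to\Val(z,\square t)$ for all $t\in F_k$. Then $\hat x\circ f$ would be representable by Lemma \ref{lem:free} (\ref{it:free2}).

Finally, condition (\ref{it:m6}) is decidable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rules}]
Every SI member of $\V$ embeds in a quotient of $A$, hence in an SI quotient of $A$, hence in $A$. So we may take $\QQ=\{A\}$. Moreover, every point $y$ lifts to a homomorphism $y'$ into $A$, and $\hat y=e_y\to y'$.

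(\ref{it:r1}) Soundness is clear. Suppose that $\phi$ is not derivable, and let $M$ be the \textsc{Lindenbaum} algebra of the set of formulas derivable from $\Gamma$, with its natural valuation $\alpha$. Since $\rho(x,y)e_y\le\rho(x,y')$, equation \eqref{eq:box} remains true when $y$ ranges only over the homomorphisms $M\to A$. Restrict the canonical model to these worlds. In the resulting model, $\Val(x,\psi)=x(\alpha(\psi))$ for every $\psi$. So $\Gamma$ is true in it and $\phi$ is not.

(\ref{it:r2}) If $\hat x\circ f=e_x\to(x'\circ f)$ is not representable, then neither is $x'\circ f$. So we may build $M_\ell$ with $Q=Q'=A$ and $e_x=1$. Let $\Gamma/\phi$ be a truth-preserving rule; an axiom is the case $\Gamma=\varnothing$. Let $\Psi$ be the set of subformulas of $\Gamma\cup\{\phi\}$, and let $\ell>N^{|\Psi|}$. We show that every valuation $\beta$ in $M_\ell$ that sends $\Gamma$ to $1$ also sends $\phi$ to $1$.

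The model satisfying \eqref{eq:path} is now a model over $A$ in which $\Gamma$ is true. So $\phi$ is true in it, and $\beta(\phi)_i=1$ for $1\le i\le\ell+1$. Next, choose $1\le i<i'\le\ell$ such that $\beta(\psi)_i=\beta(\psi)_{i'}$ for all $\psi\in\Psi$. Consider the model with worlds $u_0,\ldots,u_{i'-1}$ and with edges of weight $1$ along
\[
u_0\to u_1\to\cdots\to u_{i'-1}\to u_i .
\]
Define $\Val$ so that $\Val(u_0,\psi)=\beta(\psi)_0$ and $\Val(u_h,\psi)=x(\beta(\psi)_h)$ for $h\geq1$, when $\psi$ is a variable. By induction, these equalities hold for every $\psi\in\Psi$. Hence $\Gamma$ is true in this model, and so $\beta(\phi)_0=1$.

Thus all the theorems of a given finite calculus hold in $M_\ell$ for large $\ell$. By Lemma \ref{lem:path} (\ref{it:p3}), they do not exhaust $\Lambda$.
\end{proof}

Theorem \ref{thm:main} explains the known positive results. It also shows that, for the set of valid formulas, the assumption of a unique coatom in \cite{Bou} is not needed.

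\begin{cor}
If $A$ has a constant for each of its elements, or if $A=\Luk_n$, then $\Lambda_K(A)$ is finitely axiomatizable for each $K$.
\end{cor}
\begin{proof}
In the first case, the members of $\QQ$ have no proper subalgebras. In the second case, $\QQ=\{\Luk_n\}$ and the only point of a subalgebra is the inclusion. Apply Lemma \ref{lem:test} (\ref{it:test1}).
\end{proof}

\section{BL-algebras and \textsc{Heyting} algebras}\label{sec:class}

From now on, the signature has no additional constants. Call two positive integers $n$ and $n'$ \emph{compatible} if they have the same divisors in the interval $[1,\gcd(n,n')]$. Recall that every finite BL-chain is an ordinal sum of chains $\Luk_n$, and that SI BL-algebras are chains \cite{AM}.

\begin{thm}\label{thm:BL}
\begin{enumerate}
\item\label{it:bl1} If $A$ is a finite BL-algebra, then $\Lambda_{\CFr}(A)$ and $\Lambda_{\IFr}(A)$ are finitely axiomatizable.
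\item\label{it:bl2} If $A=\Luk_{n_1}\times\cdots\times\Luk_{n_h}$, then $\Lambda_{\Fr}(A)$ is finitely axiomatizable if and only if those $n_i$ that are maximal for divisibility are pairwise compatible.
\item\label{it:bl3} If $A$ is the ordinal sum $\Luk_{n_0}\oplus\cdots\oplus\Luk_{n_h}$, then $\Lambda_{\Fr}(A)$ is finitely axiomatizable if and only if $n_i=1$ for $1\le i\le h-2$ and, when $h\geq2$, the integers $n_{h-1}$ and $n_h$ are compatible.
\end{enumerate}
\end{thm}

Let $H_5$ be the \textsc{Heyting} algebra obtained by adding a new top element to the four-element Boolean algebra. A \emph{\textsc{G\"odel} algebra} is a \textsc{Heyting} algebra whose SI quotients are chains.

\begin{thm}\label{thm:HA}
Let $A$ be a finite \textsc{Heyting} algebra and let $K\in\{\Fr,\IFr,\CFr\}$. Then $\Lambda_K(A)$ is finitely axiomatizable if and only if $A$ is a \textsc{G\"odel} algebra or generates the same variety as $H_5$.
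\end{thm}

\begin{ex}
The BL-chain $\Luk_1\oplus\Luk_2\oplus\Luk_1\oplus\Luk_1$ has six elements. By Theorems \ref{thm:BL} and \ref{thm:rules}, no finite calculus with truth-preserving rules axiomatizes its logic over arbitrary frames. Adding a new bottom element to $H_5$ gives a six-element \textsc{Heyting} algebra whose logic is not finitely axiomatizable even over crisp frames.
\end{ex}

\subsection{BL-algebras}
We write the elements of $\Luk_{n_0}\oplus\cdots\oplus\Luk_{n_h}$ other than $1$ as pairs $(i,a)$ with $a\in\Luk_{n_i}\setminus\{1\}$, ordered lexicographically. We call $i$ the \emph{component} of $(i,a)$, and we read $(i,a)$ as $1$ when $a\geq1$. Inside a component the operations are those of $\Luk_{n_i}$. If $b$ lies in a lower component than $c$, then $bc=c\to b=b$. The idempotents are $1$ and the elements $(i,0)$.

The homomorphisms between two such chains are the following maps: an initial segment $0,\ldots,l$ of the components is sent into components $0=i_0<\cdots<i_l$, with second coordinates unchanged, and everything else is sent to $1$. For an idempotent $e\neq0$, the map $b\mapsto(e\to b)$ is an endomorphism. Hence finite BL-chains are retractive, and $\hat x$ is a homomorphism for every point $x$. Consequently the representable maps are the meets of \emph{terms} $r\to y$, where $r$ is a weight and $y$ is a homomorphism. They are the same for $\IFr$ as for $\CFr$.

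Let $E=\Luk_{m_0}\oplus\Luk_{m_1}\oplus\cdots$ be a finite BL-chain, let $Q'=\Luk_{n'_0}\oplus\Luk_{n'_1}\oplus\cdots$, and let $f\colon E\to Q'$ be a meet of terms. Suppose that a term $r\to y$ is not $1$ at $(s,0)$. Then it agrees with $y$ on the components below $s$, and on component $s$ it has the form
\begin{equation}\label{eq:term}
(s,a)\mapsto(i,1-\rho+a),\qquad\text{where } m_s\mid n'_i \text{ and } 0<\rho\in\Luk_{n'_i}.
\end{equation}
Here $y$ sends component $s$ into component $i$, and $\rho=1$ if $r$ is idempotent. Call $s$ \emph{visible} if $f(s,0)\ne1$, and in that case write $f(s,0)=(\lambda(s),1-\rho_s)$. Taking the meet of the terms gives the following facts.
\begin{enumerate}[(a)]
\item\label{it:a} The visible components form an initial segment on which $\lambda$ is strictly increasing, and $\lambda(0)=0$ if $0$ is visible.
\item\label{it:b} If $s$ is visible, then $m_s\mid n'_{\lambda(s)}$. The element $f(s,a)$ lies in component $\lambda(s)$ exactly when $a<\rho_s$, and it then equals $(\lambda(s),1-\rho_s+a)$.
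\item\label{it:c} Let $s$ be visible, let $C\supseteq f(E)$ be a subalgebra of $Q'$, and let $j$ be a homomorphism that sends the part of $C$ in component $\lambda(s)$ into a component $\Luk_n$ of some chain. If $n$ and $n'_{\lambda(s)}$ are compatible, then $\rho_s\in\Luk_n$ and $m_s\mid n$.
\end{enumerate}
To prove (\ref{it:c}), let $\Luk_c$ be that part of $C$. Then $c$ divides $n$ and $n'_{\lambda(s)}$, and $\rho_s\in\Luk_c$. If $\rho_s\le1/m_s$, then $m_s\le c$. Otherwise $1-\rho_s+1/m_s\in\Luk_c$ by (\ref{it:b}), so $m_s\mid c$. In both cases $m_s$ is a divisor of $n'_{\lambda(s)}$ that is at most $\gcd(n,n'_{\lambda(s)})$. Hence it divides $n$.

\begin{proof}[Proof of Theorem \ref{thm:BL}]
By Theorem \ref{thm:main}, we have to decide stability. To prove stability for $\IFr$ or $\Fr$, it suffices by Lemma \ref{lem:test} (\ref{it:test2}) to take $f\colon E\to Q'$ as above and a homomorphism $j\colon C\to Q$ with $C\supseteq f(E)$, and to show that $j\circ f$ is representable.

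(\ref{it:bl1}) If the weights are idempotent, then $\rho_s=1$ for all visible $s$. By (\ref{it:a}) and (\ref{it:b}), the map $f$ is a homomorphism or is constantly $1$, and the same is true of $j\circ f$. So $A$ is stable for $\IFr$. The representable maps being the same, it is stable for $\CFr$.

(\ref{it:bl2}) Here $\QQ$ consists of the $\Luk_{n_i}$ with $n_i$ maximal, and each chain has one component. If these $n_i$ are pairwise compatible and $f$ is not constantly $1$, then (\ref{it:b}) and (\ref{it:c}) show that $j\circ f=\rho_0\to y$, where $y$ is the inclusion of $E$ in $Q$.

Conversely, let $Q'=\Luk_{n'}$ and $Q=\Luk_n$ be in $\QQ$, let $c=\gcd(n,n')$, and suppose that $m\mid n'$, $m\le c$ and $m\nmid n$. The map $f\colon\Luk_m\to Q'$ given by $f(a)=\frac1c\to a$ is representable, and its values $1-\frac1c$ and $1$ lie in $\Luk_c$. There is no homomorphism $\Luk_m\to Q$. So the composite of $f$ with the inclusion $\Luk_c\to Q$ is not representable.

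(\ref{it:bl3}) Here $\QQ=\{A\}$. Suppose first that $i,i'\geq1$, $m\mid n_i$, $m\le c=\gcd(n_i,n_{i'})$ and $m\nmid n_{i'}$. Let $E=\Luk_1\oplus\Luk_m$, let $y$ send its upper component into component $i$, and put $f=(i,\frac1c)\to y$. The range of $f$ lies in a copy $C$ of $\Luk_1\oplus\Luk_c$. Let $j$ move the upper component of $C$ to component $i'$. Then $j\circ f$ violates (\ref{it:b}), so $A$ is not stable.

Suppose next that $n_i>1$ with $1\le i\le h-2$. Let $E=\{0<b_1<b_2<1\}$ be the four-element \textsc{G\"odel} chain. Define homomorphisms $y,y'\colon E\to A$ by
\[
y(b_1)=(i,0),\quad y(b_2)=1,\qquad y'(b_1)=(i+1,0),\quad y'(b_2)=(i+2,0).
\]
Put $f=\big((i,\frac1{n_i})\to y\big)\wedge y'$. Then $f(b_1)=(i,1-\frac1{n_i})$ and $f(b_2)=(i+2,0)$. Let $C$ consist of $0$, $1$, $(i+2,0)$ and component $i$. Let $j$ fix component $i$ and send $(i+2,0)$ to $(i+1,0)$. A term whose value at $b_2$ is $(i+1,0)$ has at $b_1$ an idempotent value in a lower component. That value is at most $(i,0)<j(f(b_1))$. So $j\circ f$ is not representable.

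Conversely, assume the stated condition. Then $n_1,\ldots,n_h$ are pairwise compatible, and non-idempotent elements occur only in components $0$, $h-1$ and $h$. Let $b=(l,a)\in E$ satisfy $j(f(b))\neq1$. It suffices to find a term above $j\circ f$ that agrees with it at $b$. Choose a term $r\to y$ of $f$ with value $f(b)$ at $b$, and let $i$ and $\rho$ describe it on component $l$ as in \eqref{eq:term}. Let $i'$ be the component of $j(f(b))$. Note that $j$ is injective on the part of $C$ in components $0,\ldots,i$.

First, $\rho_s=1$ for every $s<l$. Indeed, $y$ sends component $s$ into a component $i_s<i$, and $f(s,0)\le(i_s,0)$. If $\rho_s<1$, then $f(s,0)$ is not idempotent and $\lambda(s)<i_s\le h-1$. This forces $\lambda(s)=0$, so $s=0$ and $i_s=0$, a contradiction. By (\ref{it:a}) and (\ref{it:b}), the map $j\circ f$ therefore embeds the components of $E$ below $l$ in increasing components below $i'$, with second coordinates unchanged.

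Second, $m_l\mid n_{i'}$ and $\rho\in\Luk_{n_{i'}}$. This is clear if $i'=i$, so let $i'\ne i$. Then $i$, $i'$, $l$ and $\lambda(l)$ are at least $1$. Suppose that $\lambda(l)<i$. Then $\rho_l\le a<1$ by (\ref{it:b}), so $f(l,0)$ and $j(f(l,0))$ are not idempotent. They lie in nonzero components below $i$ and $i'$, respectively. This forces $i=h=i'$, a contradiction. Hence $\lambda(l)=i$ and $\rho=\rho_l$, and the claim follows from (\ref{it:c}).

We can thus define a homomorphism $y'\colon E\to A$ that agrees with $j\circ f$ below component $l$, sends component $l$ into component $i'$, and sends the rest to $1$. Consider the term $(i',\rho)\to y'$. It agrees with $j\circ f$ below component $l$ and at $b$, and it is $1$ above component $l$. At $(l,a')$ its value is $(i',1-\rho+a')$. This is at least $j(f(l,a'))$, because $f(l,a')\le(i,1-\rho+a')$ and $j$ sends component $i$ of $C$ into component $i'$. So this term is as required.
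\end{proof}

\subsection{\textsc{Heyting} algebras}
We use the duality between finite \textsc{Heyting} algebras and finite posets \cite{CZ}. Such an algebra is the algebra $\Up(P)$ of upsets of a poset $P$, and it is SI when $P$ has a least element, its \emph{root}. Homomorphisms $\Up(Z)\to\Up(P)$ are the inverse image maps of bounded morphisms $P\to Z$, and $\Up(P)/e=\Up(e)$. We say that $P$ \emph{is in} $\V$, or in $\QQ$, if $\Up(P)$ is. The posets in $\V$ are closed under upsets and bounded morphic images, and each rooted one is a bounded morphic image of a poset in $\QQ$. We write $q^+$ for the set of points strictly above $q$.

\begin{lem}\label{lem:HA}
Assume that $A$ is stable. Let $E$ be a poset in $\V$ with root $o$, and let $u\neq u'$ be points of $E$ with $u^+=u'^+$. Let $\pi\colon E\to D$ be the bounded morphism that identifies $u$ with $u'$. Let $P$ be in $\QQ$, let $g\colon P\to D$ be a bounded morphism, and let $q$ be maximal in $g^{-1}(\pi(o))$. Then there is a bounded morphism $h$ from $q^+$ onto $o^+$ such that $\pi(h(q'))\ge g(q')$ for all $q'\in q^+$.
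\end{lem}
\begin{proof}
Let $U$ be the upset of the points of $E$ that are strictly below neither $u$ nor $u'$. It does not contain $o$, and the transposition of $u$ and $u'$ is an automorphism of it. Glue two copies of $E$ along $U$ by this transposition. We get a poset $Z$ in $\V$ and two embeddings $h_1,h_2\colon E\to Z$ onto upsets. We identify $E$ with its first copy. There is an order-preserving map $\bar\pi\colon Z\to D$ with $\bar\pi\circ h_1=\bar\pi\circ h_2=\pi$.

Define $f\colon\Up(Z)\to\Up(E)$ by $f(t)=h_1^{-1}(t)\cap h_2^{-1}(t)$. This is a meet of homomorphisms, and $\Up(E)$ embeds in a member of $\QQ$. The set $f(t)$ contains $u$ if and only if it contains $u'$. So $f$ takes its values in the subalgebra $C=\{\pi^{-1}(t)\mid t\in\Up(D)\}$. Let $j\colon C\to\Up(P)$ send $\pi^{-1}(t)$ to $g^{-1}(t)$. By stability, $j\circ f$ is a meet of maps of the form
\[
t\mapsto\{p\in P\mid h(r\cap\up p)\subseteq t\},
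\]
where $r$ is an upset of $P$ and $h\colon r\to Z$ is a bounded morphism.

Consider one of these maps and a point $p\in r$. The upset $t=\bar\pi^{-1}(\up g(p))$ satisfies $p\in j(f(t))$. Hence $h(p)\in t$, that is, $\bar\pi(h(p))\ge g(p)$.

Now take $t=Z\setminus\{o\}$. Then $f(t)=o^+$, so $q\notin j(f(t))$. Hence, for one of the maps, there is $p\in r\cap\up q$ with $h(p)=o$. For every such $p$, the inequality above gives $g(p)=\pi(o)$, so $p=q$ by maximality. Thus $h$ maps $\up q$ onto $E$, and $q$ is the only point of $\up q$ sent to $o$. The restriction of $h$ to $q^+$ is as required.
\end{proof}

The \emph{$n$-fork} is the poset with a root and $n$ maximal points, and nothing else. Thus $H_5$ is the algebra of the $2$-fork. For a maximal point $w$ of a poset $P$, we define a bounded morphism $g_w$ from $P$ to the $2$-fork. It sends $p$ to the first maximal point if $w$ is the only maximal point above $p$, to the second if $w$ is not above $p$, and to the root otherwise.

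\begin{proof}[Proof of Theorem \ref{thm:HA}]
\textsc{G\"odel} algebras are BL-algebras in which every element is idempotent, so Theorem \ref{thm:BL} (\ref{it:bl1}) applies to them. If $H_5$ generates $\V$, then $\QQ=\{H_5\}$. The proper subalgebras of $H_5$ are $\{0,1\}$ and $\{0,d,1\}$, where $d$ is the coatom. Since $d\to0=0$, a point of $\{0,d,1\}$ is the inclusion or sends $d$ to $1$. In all cases the point extends to $H_5$, and Lemma \ref{lem:test} (\ref{it:test1}) applies.

Conversely, assume that $A$ is stable and is not a \textsc{G\"odel} algebra. We apply Lemma \ref{lem:HA} four times.

\emph{Step 1. The diamond $E=\{o<u,u'<\top\}$ is not in $\V$.} Otherwise some $P$ in $\QQ$ maps onto $E$, so $P$ has a non-maximal point $q_1$ that covers a point $q$. Here $D$ is a three-element chain. Let $g$ send $q_1$ to its middle point, the points below $q_1$ to its root, and the other points to its top. If $q'\in q^+$ and $h(q')\in\{u,u'\}$, then $g(q')$ is the middle point, so $q'=q_1$. Hence $h$ is not onto $o^+$, a contradiction.

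\emph{Step 2. The $3$-fork $E=\{o<u,u',v\}$ is not in $\V$.} Otherwise some $P$ in $\QQ$ has at least two maximal points. Let $w$ be one of them. Here $D$ is the $2$-fork. Take $g=g_w$, with $g(w)=\pi(u)$, and let $q$ be maximal among the points sent to the root. The points of $q^+$ that $h$ sends to $u$ or $u'$ have $g$-value $\pi(u)$, so they lie below $w$. Then $h(w)$ lies above both $u$ and $u'$, which is impossible.

\emph{Step 3. If $q$ is a non-maximal point of a poset $P$ in $\QQ$, then $q^+$ has exactly two connected components.} As $A$ is not a \textsc{G\"odel} algebra, some poset in $\V$ has a point $p$ with two covers. If $\up p$ had a greatest element, collapsing all of $\up p$ except $p$ and these two covers would give the diamond. So $\up p$ has two maximal points, and it maps onto the $2$-fork. Take this fork as $E$, so that $D$ is a two-element chain. Let $g$ send $q$ and the points below it to the root, and the other points to the top. We get that $q^+$ maps onto a two-element antichain, so it is disconnected. If it had three or more connected components, $\up q$ would map onto the $3$-fork.

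\emph{Step 4. No poset in $\QQ$ contains a chain $q_0<q_1<q_2$.} Suppose otherwise. By Step 3 there are at least two maximal points above $q_1$; let $w$ be one of them. Apply $g_w$ to the connected component of $q_0^+$ that contains $q_1$, and collapse the other component to a point. This maps $\up q_0$ onto the poset
\[
E=\{o,m,a,b,c\},\qquad o<m<a,\quad m<b,\quad o<c .
\]
So some $P$ in $\QQ$ has a bounded morphism $g_0$ onto $E$. Let $\pi\colon E\to D$ identify $c$ with $a$. Let $\pi'\colon E\to D$ be the bounded morphism that sends $c$ to $\pi(b)$ and agrees with $\pi$ elsewhere. Put $g=\pi'\circ g_0$, and let $q$ be maximal in $g_0^{-1}(o)$.

By Step 3, the two connected components of $q^+$ are its intersections with $g_0^{-1}(\{m,a,b\})$ and $g_0^{-1}(c)$. Each contains a point with $g$-value $\pi(b)$, and $h$ must send such a point to $b$. Hence $h$ maps both components into the connected component $\{m,a,b\}$ of $o^+$. It misses $c$, a contradiction.

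By Steps 3 and 4, every poset in $\QQ$ with more than one point is the $2$-fork. So $H_5$ generates $\V$.
\end{proof}

\section{Conclusions and further research}\label{sec:last}

The finite axiomatizability of the modal logic of $\Luk_n$ and its Truth Lemma turn out to be two forms of one property, which many small residuated lattices lack. We end with some limits of our results and the questions they raise.

\begin{enumerate}[(I)]
\item Theorem \ref{thm:rules} concerns retractive algebras and truth-preserving rules. We do not know whether truth-preserving rules can give a finite calculus for an unstable algebra that is not retractive. Nor do we know what can be achieved with rules that are only admissible.

\item The bound $k_A$ is very large, and $\omega_{k_A}$ is not an axiom one would write down. It would be useful to have short axioms for the stable algebras of Section \ref{sec:class}, and to know the complexity of deciding stability.

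\item We have considered a single unary modality $\square$, as in \cite{Bou}. The classifications may change when a possibility operator or the polyadic modalities of \cite{Teheux} are added.

\item The proof of Proposition \ref{prop:ext} uses the description of congruences by idempotents. Is finite axiomatizability still decidable for crisp frames over an arbitrary finite algebra with a lattice reduct?

\item For stable algebras, Proposition \ref{prop:truth} provides the representation on which the approach of \cite{Teheux} is built. This suggests studying definability for frames over such algebras in which each world carries its own subalgebra of truth values.
\end{enumerate}

\appendix
\section{Extension of representable maps}

We prove Proposition \ref{prop:ext}. We need two lemmas on finite residuated lattices. The first is a form of the Chinese remainder theorem.

\begin{lem}\label{lem:glue}
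Let $B\in\V$ be finite, and let $b_\eps\in B/\eps$ for $\eps\in J(B)$. Assume that the canonical map $B/\eps\to B/\eps'$ sends $b_\eps$ to $b_{\eps'}$ whenever $\eps'\le\eps$. Then there is $b\in B$ with $\pi_\eps(b)=b_\eps$ for all $\eps\in J(B)$.
\end{lem}
\begin{proof}
Choose representatives $c_\eps\in B$ of the $b_\eps$, and put $b=\bigvee_\eps\eps c_\eps$. The idempotent $\eps\eps'$ is the join of the $d\in J(B)$ below both $\eps$ and $\eps'$, and $dc_\eps=dc_d=dc_{\eps'}$ for these $d$. So $\eps\eps'c_\eps=\eps\eps'c_{\eps'}$. Taking the join over $\eps$ gives $\eps'b=\eps'c_{\eps'}$.
\end{proof}

The second lemma provides enumerations of the SI algebras that behave well under quotients.

\begin{lem}\label{lem:bal}
One can assign to each SI algebra $D\in\V$ a nonempty set $T(D)\subseteq D^{m_A}$ in such a way that
\begin{enumerate}
\item every element of $D$ occurs in every tuple of $T(D)$;
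\item every surjective homomorphism $D\to D'$ between SI algebras maps $T(D)$ onto $T(D')$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B\in\V$ be finite. For $\eps\in J(B)$, let $\eps_*$ be the largest idempotent strictly below $\eps$. For $b\in B$, let $w_\eps(b)$ be the size of the fibre of $B/\eps\to B/\eps_*$ that contains $\pi_\eps(b)$. Put
\[
\mu_B(b)=\prod_{\eps\in J(B)}\frac1{w_\eps(b)} .
\]
This definition is invariant under isomorphisms. For $e\in I(B)$, the number $\mu_{B/e}(\pi_e(b))$ is the same product restricted to the $\eps\le e$.

We claim that $\pi_e$ sends the measure $\mu_B$ to $\mu_{B/e}$. It suffices to prove the corresponding statement for $B/e'\to B/e$, where $e'$ covers $e$ in $I(B)$. By distributivity, there is a unique $\eps\in J(B)$ below $e'$ and not below $e$, and we have $e'=e\vee\eps$ and $e\eps=\eps_*$. Fix $b\in B$. The map $\pi_{e'}(c)\mapsto\pi_\eps(c)$ sends the fibre of $B/e'\to B/e$ over $\pi_e(b)$ to the fibre of $B/\eps\to B/\eps_*$ over $\pi_{\eps_*}(b)$. It is injective, because $e'c=ec\vee\eps c$. It is surjective: if $\eps_*c=\eps_*b$, then $c'=eb\vee\eps c$ satisfies $ec'=eb$ and $\eps c'=\eps c$. So the first fibre has $w_\eps(b)$ elements, and each has measure $\mu_{B/e}(\pi_e(b))/w_\eps(b)$. This proves the claim. Taking $e=0$ shows that $\mu_B$ has total mass $1$.

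If $D$ is SI, it has at most $N$ elements, so $m_A\mu_D(d)$ is a positive integer for every $d\in D$. Let $T(D)$ be the set of tuples in which each $d$ occurs exactly $m_A\mu_D(d)$ times. By the claim, a surjective homomorphism $\varphi\colon D\to D'$ maps $T(D)$ into $T(D')$. Conversely, a tuple of $T(D')$ lifts to $T(D)$: distribute the positions carrying $d'$ among the $d\in\varphi^{-1}(d')$, giving $m_A\mu_D(d)$ positions to $d$.
\end{proof}

The idea of the proof is to build an algebra $B'$ with boundedly many generators that looks locally like $B$, and then to apply stability at $B'$.

\begin{proof}[Proof of Proposition \ref{prop:ext}]
We may assume that $B$ is nontrivial. For $\eps,\eps'\in J(B)$, an \emph{arrow} from $\eps$ to $\eps'$ is a surjective homomorphism $\varphi\colon B/\eps\to B/\eps'$ such that $\varphi\circ\pi_\eps$ and $\pi_{\eps'}$ agree on $X$. The canonical map is an arrow when $\eps'\le\eps$. Put
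\[
S=\{b\in B\mid\varphi(\pi_\eps(b))=\pi_{\eps'}(b)\text{ for all }\eps,\eps'\text{ and all arrows }\varphi\text{ from }\eps\text{ to }\eps'\}.
\]
This is a subalgebra that contains $X$. The structures $\struc{B/\eps,(\pi_\eps(c))_{c\in X}}$ fall into at most $\nu N^{N+1}$ isomorphism types. An element of $S$ is determined by its images in one structure of each type. So $|S|\le s_A$.

Consider the product of the algebras $B/\eps$ over all pairs $(\eps,\bfa)$ with $\eps\in J(B)$ and $\bfa\in T(B/\eps)$. For $b\in S$, let $\iota(b)$ be the element whose $(\eps,\bfa)$-coordinate is $\pi_\eps(b)$. For $1\le i\le m_A$, let $\xi_i$ be the element whose $(\eps,\bfa)$-coordinate is $a_i$. Let $B'$ be the subalgebra generated by $\iota(S)$ and the $\xi_i$. It is $k_A$-generated, and each projection $\pr_{\eps,\bfa}\colon B'\to B/\eps$ is onto by Lemma \ref{lem:bal}. Define
\[
g_\eps=\bigwedge_{\bfa\in T(B/\eps)}\pr_{\eps,\bfa}\colon B'\to B/\eps .
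\]
Then $g_\eps\circ\iota=\pi_\eps|_S$.

Let $\varphi$ be an arrow from $\eps$ to $\eps'$. We have $\varphi\circ\pr_{\eps,\bfa}=\pr_{\eps',\varphi(\bfa)}$, since this holds on the generators of $B'$. As $\varphi$ maps $T(B/\eps)$ onto $T(B/\eps')$, it follows that $\varphi\circ g_\eps=g_{\eps'}$. Let $t\in B'$. By Lemma \ref{lem:glue}, there is $b\in B$ with $\pi_\eps(b)=g_\eps(t)$ for all $\eps$, and the same identity shows that $b\in S$. Therefore
\begin{equation}\label{eq:range}
g_\eps(B')\subseteq\pi_\eps(S).
\end{equation}

Now let $Q\in\QQ$, and let $y$ be a $Q$-point of $S$. It suffices to extend $\hat y$ to a member of $\Rep(B,Q)$. By Lemma \ref{lem:J}, we have $y=j\circ\pi_\eps|_S$ for some $\eps\in J(B)$ and some $Q$-point $j$ of $\pi_\eps(S)$. Regard $B/\eps$ as a subalgebra of some $Q'\in\QQ$. Then $g_\eps\in\Rep(B',Q')$, being a meet of homomorphisms. By \eqref{eq:range} and stability at $B'$, we can write
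\[
\hat\jmath\circ g_\eps=\bigwedge_i(r_i\to\hat x_i),
\]
where the $r_i$ are weights and the $x_i$ are $Q$-points of $B'$.

By Lemma \ref{lem:J} again, $x_i=x_i'\circ\pr_{\eps_i,\bfa_i}$ for some pair $(\eps_i,\bfa_i)$. Since this projection is onto, $x_i'$ is defined on the whole of $B/\eps_i$. Hence $z_i=x'_i\circ\pi_{\eps_i}$ is a $Q$-point of $B$, and $x_i\circ\iota=z_i|_S$. We conclude that
\[
\hat y=\hat\jmath\circ g_\eps\circ\iota=\Big(\bigwedge_i(r_i\to\hat z_i)\Big)\Big|_S . \qedhere
\]
\end{proof}

\end{document}
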